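\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[breaklinks,pdfstartview=FitH]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Dimension reduction for stars in $\ell_1$]{A short proof of the lower bound on dimension reduction for stars in $\ell_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\eps\in(0,\frac18]$ and $n\ge 1/\eps^2$. We give a short proof of the
theorem of Lee and Moharrami that the $n$-point star does not embed into
$\ell_1^d$ with distortion $1+\eps$ unless
$$d\ge \frac{c\log n}{\eps^2\log(1/\eps)}\,.$$
The proof rounds coordinates down to a grid and counts. It gives $c=1/32$.
\end{abstract}

\maketitle

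\section{Introduction}

The \emph{$n$-point star} is the metric space $(V_n,\rho_n)$ consisting of a
center and $n-1$ leaves, in which each leaf is at distance $1$ from the center
and at distance $2$ from every other leaf. Write $\ell_1^d$ for $\mathbb R^d$
with the norm $\|x\|_1=\sum_k|x(k)|$. The purpose of this note is to give a
short proof of the following theorem.

\begin{theorem}\label{thm:main}
Let $\eps\in(0,\frac18]$ and $n\ge 1/\eps^2$. If $f:V_n\to\ell_1^d$ satisfies
$$
(1-\eps)\,\rho_n(u,v)\le\|f(u)-f(v)\|_1\le\rho_n(u,v)
\qquad\text{for all }u,v\in V_n\,,
$$
then
$$
d\ge\frac{\log n}{32\,\eps^2\log(1/\eps)}\,.
$$
\end{theorem}

This is the main theorem of Lee and Moharrami \cite{LM13}, who state it for
$\eps<\frac1{16}$ and with an unspecified constant. It applies to every
embedding of bi-Lipschitz distortion $1+\eps$, since such a map satisfies the
hypothesis after rescaling. Dimension $O(\eps^{-2}\log n)$ suffices for the star
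(see \cite{LMM13,LM13}), so at most a factor of order $\log(1/\eps)$ is lost.

\medskip

The theorem belongs to the search for an $\ell_1$ counterpart of the
Johnson--Lindenstrauss lemma \cite{JL84}, which places any $n$ points of
$\ell_2$ in dimension $O(\eps^{-2}\log n)$ with distortion $1+\eps$. For general
subsets of $\ell_1$ there is no such counterpart, as Brinkman and Charikar
\cite{BC05} showed; shorter proofs were later found by Lee and Naor \cite{LN04}
and by Regev \cite{Regev13}. Tree metrics, however, do embed in dimension
$C(\eps)\log n$, by a theorem of Lee, de Mesmay, and Moharrami \cite{LMM13}.
Theorem~\ref{thm:main} limits how small $C(\eps)$ can be.

The only earlier proof of the theorem that we know is the one in \cite{LM13}. It
turns the leaves into nearly disjoint probability measures, and then modifies
this family three times, by averaging arguments, truncation, and
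renormalization, until the supports have size about $\eps^2d$. It ends by
counting supports and applying a volume bound within each. We keep the opening
reduction to nonnegative vectors, which \cite{LM13} credits to Regev
\cite{Regev13}, and replace everything after it by a single rounding step.

\medskip

Our model is an argument from extremal set theory. A family of subsets of an
$N$-element set is \emph{$r$-cover-free} if no member is contained in the union
of $r$ others. For $r\ge 2$, such a family has at most
$r+\exp(O(N\log r/r^2))$ members once $N\ge r^2$. Bounds of this type are due to
D'yachkov and Rykov \cite{DR82} and Ruszink\'o \cite{Rus94}, and F\"uredi
\cite{Fur96} found a very short proof. For a suitable $t$, he observes that at
most $\binom Nt$ members contain a $t$-set lying in no other member, and that
the remaining members are few because their union would otherwise be too large.
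The division into two classes in Lemma~\ref{lem:count} below, and the shape of
its conclusion, are taken from his proof.

Sets of equal size $w$ that pairwise meet in at most $\eps w$ points are
$r$-cover-free for $r<1/\eps$, so F\"uredi's bound already handles embeddings
whose leaves go to scaled indicator vectors of such sets. The difficulty is that
a general embedding may have dense vectors, with entries of many different sizes.
What we add is that it suffices to round down to one coarse grid and use
multisets in place of sets. The rounding need not approximate the vectors, and
may even send some of them to zero. But when we add up several nearly disjoint
vectors, the rounding error has to be paid only once in each coordinate, for the
largest entry. Coordinatewise maxima were also used by Indyk and Razenshteyn
\cite{IR13} to sparsify restricted isometry matrices in $\ell_1$, ahead of a
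volume argument. None of the results cited above is used in the proof.

\section{Proof of Theorem~\ref{thm:main}}

We first turn the leaves into nonnegative vectors with small pairwise overlaps,
and then bound the number of such vectors. For vectors $x$ and $y$, the minimum
$x\wedge y$, the integer part $\lfloor x\rfloor$, and the order $x\le y$ are all
taken coordinatewise. Fix $\eps,n,d$, and $f$ as in the theorem, and put
$$
L=8\eps d\,,\qquad m=\lceil 1/\eps\rceil\,,\qquad s=\lfloor \eps L\rfloor+1\,.
$$
Thus $s$ is the least integer exceeding $\eps L=8\eps^2d$.

\begin{lemma}\label{lem:reduction}
There are vectors $x_1,\ldots,x_{n-1}\in[0,\infty)^{2d}$ such that, for all
$i\ne j$,
\begin{equation}\label{eq:overlap}
\|x_i\|_1\ge(1-\eps)L\qquad\text{and}\qquad\|x_i\wedge x_j\|_1\le\eps L\,.
\end{equation}
\end{lemma}

\begin{proof}
Translate $f$ so that it sends the center to $0$. Replace each coordinate $a$ by
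the pair $(\max(a,0),\max(-a,0))$, which preserves $\ell_1$ norms and distances,
and multiply by $L$. The resulting images of the leaves satisfy
$(1-\eps)L\le\|x_i\|_1\le L$ and $\|x_i-x_j\|_1\ge2(1-\eps)L$. Since
$2\min(a,b)=a+b-|a-b|$,
\[
2\|x_i\wedge x_j\|_1=\|x_i\|_1+\|x_j\|_1-\|x_i-x_j\|_1\le2\eps L\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:count}
If $x_1,\ldots,x_{n-1}\in[0,\infty)^{2d}$ satisfy \eqref{eq:overlap}, then
$$
n\le m+\binom{2d+s-1}{s}\,.
$$
\end{lemma}

The theorem follows from the two lemmas by arithmetic, which we do first.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $2d/s<1/(4\eps^2)$, and $\eps\le\frac18$ gives
$m+3<1/\eps+4\le1/(4\eps^2)$. Using $\binom as\le(3a/s)^s$, we obtain from
Lemmas~\ref{lem:reduction} and~\ref{lem:count} that
$$
n\le m+\left(3+\frac3{4\eps^2}\right)^{s}
\le\left(m+3+\frac3{4\eps^2}\right)^{s}<\eps^{-2s}\,.
$$
As $n\ge\eps^{-2}$, this forces $s\ge2$. Hence $s\le2(s-1)\le16\eps^2d$, and
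\[
\log n<2s\log(1/\eps)\le32\,\eps^2d\log(1/\eps)\,.\qedhere
\]
\end{proof}

\begin{remark}
The conclusion $s\ge2$ says that $d\ge1/(8\eps^2)$. If instead
$64\le n\le1/\eps^2$, we may increase $\eps$ to $n^{-1/2}$ and get $d\ge n/8$.
In that range, therefore, the isometric embedding into $\ell_1^{n-1}$ has
optimal dimension up to a constant factor.
\end{remark}

It remains to count the vectors.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Call $x_i$ \emph{heavy} if $\|\lfloor x_i\rfloor\|_1>\eps L$, and \emph{light}
otherwise.

\medskip
\noindent
{\bf At most $\binom{2d+s-1}{s}$ vectors are heavy.}
If $x_i$ is heavy, then the integer $\|\lfloor x_i\rfloor\|_1$ is at least $s$,
so we can choose an integer vector $y_i$ with $0\le y_i\le x_i$ and
$\|y_i\|_1=s$. These vectors are distinct, because $y_i=y_j$ with $i\ne j$ would
give $\|x_i\wedge x_j\|_1\ge s>\eps L$. Finally, there are exactly
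$\binom{2d+s-1}{s}$ vectors of $2d$ nonnegative integers with sum $s$.

\medskip
\noindent
{\bf At most $m-1$ vectors are light.}
Any real numbers $a_1,\ldots,a_m\ge0$ satisfy
\begin{equation}\label{eq:pointwise}
\sum_i a_i\le 1+\sum_i\lfloor a_i\rfloor+\sum_{i<j}\min(a_i,a_j)\,.
\end{equation}
Indeed, by symmetry we may take $a_1$ to be the largest, and then
$a_1\le1+\lfloor a_1\rfloor$, while $a_j=\min(a_1,a_j)$ for every $j>1$.

Suppose that $m$ of the vectors, say $x_1,\ldots,x_m$, are light. Apply
\eqref{eq:pointwise} in each of the $2d$ coordinates and add. By
\eqref{eq:overlap} and lightness,
$$
m(1-\eps)L\le 2d+m\eps L+\binom m2\eps L\,.
$$
Divide by $mL$. Since $mL\ge8d$ and $(m-1)\eps<1$, we get
$1-\eps<\frac14+\eps+\frac12$, which contradicts $\eps\le\frac18$.

\medskip

Together, the two bounds give $n-1\le m-1+\binom{2d+s-1}{s}$.
\end{proof}

\end{document}
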